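\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\inj}{\mathrm{inj}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{\Large\textbf{Geometry of multi-qubit states far from the Segre variety}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quadrics defining the Segre variety give an entanglement measure $\mathcal F$, and $P=1-\mathcal F^2$ is the acceptance probability of the product test. For unrestricted local dimensions, the optimal bound on $P$ in terms of the largest squared overlap $\omega$ with a product state tends to $1/2$ as $\omega\to0$. We show that for qubits, and for every fixed local dimension $d$, the limit is $1/8$. For small $\omega$ we prove $P\le1/8+(d+3)\omega$, uniformly in the number of parties. The constant $1/8$ is exact, the second term is optimal up to an absolute factor, and the asymptotically extremal states are characterized by the second osculating spaces of the Segre variety. We also prove that, in all dimensions, $P$ is polynomially equivalent to a weighted overlap with the osculating spaces.
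\end{abstract}

\section{Introduction}

The separable pure states of a multipartite system form a projective variety, the Segre variety. Entanglement can therefore be measured either by the size of the equations of this variety or by the distance to it. In this paper we compare the two for multi-qubit states far from the variety. We first relate the equations to the osculating spaces. We then use toric charts to pass to symmetric tensors. Finally we determine the sharp asymptotic bound and its extremal states.

Let $\cH=(\C^d)^{\otimes m}$ be the Hilbert space of $m$ parties, with $d=2$ for qubits. A state is a unit vector $\psi=\sum_{k}\alpha_k\ket{k}$, where $k\in\{0,\ldots,d-1\}^m$. Its reduced density operator on $S\subset\{1,\ldots,m\}$ is $\rho_S$, with $\rho_\emptyset=1$. Let $\cX$ be the set of separable states $x=x_1\otimes\cdots\otimes x_m$, and put
\begin{equation}
\omega(\psi)=\max_{x\in\cX}|\langle x|\psi\rangle|^2,\qquad P(\psi)=\E_S\tr\rho_S^2 ,
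\end{equation}
where $S$ is a uniformly random subset. The first quantity determines the geometric measure of entanglement \cite{WG}.

Heydari \cite{Hey} describes the separable multi-qubit states as the toric variety of the cube and builds a measure $\mathcal F$ from its defining quadrics. Suitably normalized, $\mathcal F^2=1-P$. The same quantity underlies the multipartite concurrence \cite{MKB}, and $P$ is the acceptance probability of the product test. Harrow and Montanaro \cite{HM} proved that $1-P$ is comparable to $1-\omega$. Soleimanifar and Wright \cite{SW} found the optimal upper bound on $P$ for $\omega\ge1/2$. Beckey, Jeronimo and Wu \cite{BJW}, extending a bipartite result of Lovitz and Lowe \cite{LL}, proved for all $\omega$ that
\begin{equation}\label{bjw}
P\le\tfrac12\left(1+q\omega^2+(1-q\omega)^2\right),\qquad q=\lfloor1/\omega\rfloor .
\end{equation}
Tests that estimate $\omega$ from many copies are analysed in \cite{BHN}.

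The right side of (\ref{bjw}) always exceeds $1/2$. It is attained by bipartite states of Schmidt rank $\lceil1/\omega\rceil$, so these examples need local dimensions that grow as $\omega\to0$. Our main result, Theorem \ref{main}, finds the sharp limit when $d$ is fixed and $m$ is arbitrary. For qubits, and $\omega$ below an absolute constant, it gives
\begin{equation}
P\le\tfrac18+5\omega,\qquad\text{that is,}\qquad\mathcal F^2\ge\tfrac78-5\omega ,
\end{equation}
while $P=\frac18+\frac78\omega$ occurs for arbitrarily small $\omega$. The proof uses a second result, Theorem \ref{inverse}, which describes the states with $P\ge\delta$ for any $\delta>0$. The bound (\ref{bjw}) gives no information about such states when $\delta\le1/2$.

\section{Projective geometry and osculating spaces}

In this section we express $\mathcal F$ through a norm and compare that norm with the local geometry of the Segre variety.

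Let $V_S$ exchange the two copies of the parties in $S$, acting on $\cH\otimes\cH$. Put $\Pi_i=(1+V_{\{i\}})/2$ and $\Pi=\prod_i\Pi_i=\E_SV_S$. The coordinates of $(1-V_S)\psi\otimes\psi$ are the minors $\alpha_k\alpha_l-\alpha_{k'}\alpha_{l'}$, where $k',l'$ arise from $k,l$ by exchanging the entries in $S$. Taking the sum in \cite{Hey} over all such exchanges, with normalization $2^{-m-1}$, we get
\begin{equation}
\mathcal F(\psi)^2=2^{-m-1}\sum_S\sum_{k,l}|\alpha_k\alpha_l-\alpha_{k'}\alpha_{l'}|^2=1-P(\psi),
\end{equation}
since $\bra{\psi\otimes\psi}V_S\ket{\psi\otimes\psi}=\tr\rho_S^2$.

We extend $\omega$ to unnormalized vectors by the same formula, and $P$ by $P(\phi)=\|\Pi\,\phi\otimes\phi\|^2$. Let $\nu_i$ be the invariant measure of mass $d(d+1)/2$ on the unit sphere of the $i$th factor, and let $\nu=\prod_i\nu_i$. Schur's lemma gives the known formulas (see \cite{HM,Sug})
\begin{equation}\label{int}
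\Pi_i=\int\ket{y_i}\bra{y_i}^{\otimes2}\,d\nu_i(y_i),\qquad P(\phi)=\int|\langle y|\phi\rangle|^4\,d\nu(y).
\end{equation}
Thus $P^{1/4}$ and $\omega^{1/2}$ are norms, both bounded by the Euclidean norm.

Fix $x\in\cX$, and let $h_i=x_i^\perp\subset\C^d$ and $h=\bigoplus_ih_i$. An affine chart of the Segre variety at $x$ is
\begin{equation}\label{chart}
y(v)=\bigotimes_i(x_i+v_i),\qquad v\in h,\qquad\|y(v)\|^2\le e^{\|v\|^2}.
\end{equation}
Let $N_i$ be the projector onto $h_i$ at party $i$, and let $N=N_x=\sum_iN_i$. We call the eigenspace $\cH_k=\ker(N-k)$ the part of \emph{degree} $k$, and write $\phi_k$ for the component of $\phi$ in it. The $k$th osculating space at $x$, spanned by the derivatives of $y(v)$ at $0$ of order at most $k$, is $\cH_0\oplus\cdots\oplus\cH_k$. Each $\Pi_i$ preserves the total degree of the two copies, and
\begin{equation}\label{vac}
\|\Pi\,\phi\otimes x\|^2=\bra\phi2^{-N}\ket\phi .
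\end{equation}

\begin{lemma}\label{op}
We have $\Pi\le2^N\otimes(2/3)^N$ and $(5/4)^N\otimes2^{-N}\le\prod_i(2-\Pi_i)$.
\end{lemma}

\begin{proof}
All four operators are tensor products of positive operators, so it suffices to treat one party. On $x_i\otimes x_i$ both inequalities are equalities. On $h_i\otimes h_i$ they follow from $1\le4/3$ and $5/8\le1$. The remaining space splits into invariant planes with bases $u\otimes x_i$, $x_i\otimes u$, where $u$ runs over an orthonormal basis of $h_i$. There the differences of the two sides are the positive semidefinite matrices
\[
\begin{pmatrix}3/2&-1/2\\-1/2&1/6\end{pmatrix},\qquad
\begin{pmatrix}1/4&-1/2\\-1/2&1\end{pmatrix}.\qedhere
\]
\end{proof}

From now on $\lambda=4/5$. We measure the overlap of a state with the osculating spaces by
\begin{equation}\label{G}
G(\psi)=\max_{x\in\cX}\bra\psi\lambda^{N_x}\ket\psi=\max_{x\in\cX}\sum_k\lambda^k\|\psi_k\|^2 .
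\end{equation}

\begin{theorem}\label{inverse}
For all $m$ and $d$ and every state $\psi$,
\[
P(\psi)^{15}\le G(\psi)\le P(\psi)^{1/7}.
\]
In particular, if $P(\psi)\ge\delta$, then the projection of $\psi$ onto some osculating space of order at most $\log_{5/4}(2\delta^{-15})$ has squared norm at least $\delta^{15}/2$.
\end{theorem}

\begin{proof}
Write $P=P(\psi)$ and $G=G(\psi)$, and let $x$ attain $G$. Since $\lambda^{7/2}<1/2$, Jensen's inequality, (\ref{vac}) and the Cauchy--Schwarz inequality in $L^2(\nu)$ give
\[
G^{7/2}\le\bra\psi2^{-N}\ket\psi=\|\Pi\,\psi\otimes x\|^2\le P^{1/2}P(x)^{1/2}=P^{1/2}.
\]

For the other inequality, define
\[
Z(\phi)=\bra{\phi\otimes\phi}\textstyle\prod_i(2-\Pi_i)\ket{\phi\otimes\phi}.
\]
This is multiplicative for tensor products over disjoint sets of parties. If $\phi$ is a state, measure all the $\Pi_i$ on $\phi\otimes\phi$ and let $Y$ be the set of parties with outcome $0$. Then $Z(\phi)=\E\,2^{|Y|}$. We claim that every vector $\phi\in\cH$ satisfies
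\begin{equation}\label{claim}
|\langle\psi|\phi\rangle|^4\le G^{1/3}Z(\phi).
\end{equation}
By homogeneity we may assume $\|\phi\|=1$. Now take $x_i$ to be a top eigenvector of the marginal $\sigma_i$ of $\phi$ at party $i$. Then
\[
\bra\phi N\ket\phi\le\sum_i(1-\tr\sigma_i^2)=2\,\E|Y|\le2\log_2Z(\phi),
\]
so $\bra\phi2^{-N}\ket\phi\ge Z(\phi)^{-2}$ by Jensen's inequality. Lemma \ref{op} then gives $\bra\phi\lambda^{-N}\ket\phi\le Z(\phi)^3$. Hence
\[
|\langle\psi|\phi\rangle|^2\le\bra\psi\lambda^N\ket\psi\bra\phi\lambda^{-N}\ket\phi\le G\,Z(\phi)^3 .
\]
Since $|\langle\psi|\phi\rangle|\le1$, taking cube roots proves (\ref{claim}).

Fix $S$. For $y=y_S\otimes y_{S^c}\in\cX$, form the partial inner products $\phi_y=\langle y_{S^c}|\psi\rangle$ and $\phi'_y=\langle y_S|\psi\rangle$, which are vectors on $S$ and on $S^c$. A Schmidt decomposition $\psi=\sum_js_j\,u_j\otimes u_j'$ shows that
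\begin{equation}\label{glue}
\langle\psi|\phi_y\otimes\phi'_y\rangle=\sum_js_j^3\langle y_S|u_j\rangle\langle y_{S^c}|u_j'\rangle=\langle y|\rho_S\psi\rangle .
\end{equation}
Let $Y,Y'$ be independent outcomes of the above measurement on $\psi\otimes\psi$. By (\ref{int}), the integral of $Z(\phi_y)$ over $y_{S^c}$ is $\E[2^{|Y|}\mathbf 1_{Y\subset S}]$. The integral of $Z(\phi_y')$ over $y_S$ is likewise $\E[2^{|Y'|}\mathbf 1_{Y'\subset S^c}]$. Therefore (\ref{claim}) and (\ref{glue}) give
\begin{equation}\label{upper}
\E_SP(\rho_S\psi)\le G^{1/3}\,\E\left[2^{|Y|+|Y'|}\mathbf 1_{Y\subset S}\mathbf 1_{Y'\subset S^c}\right]
=G^{1/3}\Pr[Y\cap Y'=\emptyset].
\end{equation}

Finally let $\xi=\E_S\,\rho_S\psi$. For every $\phi$ we have $\langle\phi|\xi\rangle=\bra{\phi\otimes\psi}\Pi\ket{\psi\otimes\psi}$. The choice $\phi=\psi$ gives $\|\xi\|\ge P$. The choice $\phi=\xi$ and H\"older's inequality give $\|\xi\|^2\le P(\xi)^{1/4}P^{3/4}$. By convexity and (\ref{upper}),
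\[
P^5\le P(\xi)\le\E_SP(\rho_S\psi)\le G^{1/3}.
\]
The last assertion holds because the degrees with $\lambda^k<\delta^{15}/2$ contribute at most $\delta^{15}/2$ to (\ref{G}).
\end{proof}

In degree two, $P$ can be computed exactly. A vector $Q\in\cH_2$ is given by a symmetric block matrix $A=(A_{ij})$ with $A_{ii}=0$. The block $A_{ij}$, of size $d-1$, holds the amplitudes in which exactly the parties $i,j$ are orthogonal to $x$. Let $A_i$ be the $i$th block row. With $\|\cdot\|_p$ the Schatten norms and $\|\cdot\|$ the operator norm, put
\[
q_{ij}=\|A_{ij}\|_2^2,\qquad p_i=\sum_jq_{ij},\qquad W=\|Q\|^2=\sum_{i<j}q_{ij}.
\]

\begin{lemma}\label{two}
For $Q\in\cH_2$,
\begin{equation}\label{PQ}
P(Q)=\frac18\Big(W^2+\sum_ip_i^2+\sum_{i<j}q_{ij}^2\Big)
+\frac1{16}\Big(\|A\|_4^4+2\sum_i\|A_i\|_4^4+\sum_{i\ne j}\|A_{ij}\|_4^4\Big).
\end{equation}
If $W\le1$, then $0\le P(Q)-W^2/8\le(d+\frac34)\,\omega(Q)$.
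\end{lemma}

\begin{proof}
The marginal of $Q$ on $S$ is block diagonal with respect to the degree on $S$. The trace of its square is $W_S^2+W_{S^c}^2+\|A_{S,S^c}\|_4^4$, where $W_S$ is the sum of the $q_{ij}$ with $i<j$ in $S$. With $s_i=1$ on $S$ and $s_i=-1$ elsewhere,
\[
4W_S=W+\sum_ip_is_i+\sum_{i<j}q_{ij}s_is_j .
\]
Averaging the square gives the first part of (\ref{PQ}). Next, $\|A_{S,S^c}\|_4^4$ is the sum of $\tr(A_{ij}A_{kj}^*A_{kl}A_{il}^*)$ over $i,k\in S$ and $j,l\notin S$. A nonzero term has $\{i,k\}\cap\{j,l\}=\emptyset$, so it occurs with probability $(1+\delta_{ik})(1+\delta_{jl})/16$. This gives the second part.

Write $\omega=\omega(Q)$. We test $Q$ against three kinds of product vectors. Unit vectors in $h_i$ and $h_j$, with $x$ elsewhere, give $\|A_{ij}\|^2\le\omega$. A unit vector in $h_i$, with (\ref{chart}) elsewhere and $\|v\|=1$, gives $\|A_i\|^2\le e\omega$. The vectors (\ref{chart}) with $\|v\|^2=2$ give $\|A\|^2\le e^2\omega$, because $\|A\|=\max_{\|u\|=1}|u^TAu|$ for symmetric $A$. In particular $q_{ij}\le(d-1)\omega$ and $p_i\le e(d-1)\omega$. Using $\|M\|_4^4\le\|M\|^2\|M\|_2^2$ and $\|A\|_2^2=\sum_ip_i=2W$, we obtain
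\[
P(Q)-\frac{W^2}8\le\frac{(2e+1)(d-1)+(e+1)^2}{8}\,\omega\le\Big(d+\frac34\Big)\omega.\qedhere
\]
\end{proof}

For an example take $m=2r$, $x=\ket{0\cdots0}$ and
\begin{equation}\label{ex}
\Psi_r=\frac1{\sqrt{r(d-1)}}\sum_{j=1}^r\sum_{c=1}^{d-1}\ket{00}^{\otimes(j-1)}\otimes\ket{cc}\otimes\ket{00}^{\otimes(r-j)} .
\end{equation}
This is a Schmidt decomposition between the odd and the even parties, and each term is separable. Hence $\omega(\Psi_r)=1/(r(d-1))$. In (\ref{PQ}) the first bracket is $1+3/r$ and the second is $8\omega(\Psi_r)$, so
\begin{equation}\label{exval}
P(\Psi_r)=\frac18+\frac{3d+1}8\,\omega(\Psi_r).
\end{equation}

\section{Toric charts and symmetric tensors}

In local bases containing the $x_i$, the point $x$ is fixed by the torus of the Segre variety. For qubits it is a vertex of the cube in \cite{Hey}, and $\cH_k$ is spanned by the vertices $k$ edges away. The circle $e^{\mathrm{i}tN}$ lies in the torus and preserves $\cX$. Averaging over it, and testing $\phi_1$ against (\ref{chart}) with $\|v\|=1$, gives
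\begin{equation}\label{torus}
\omega(\phi_k)\le\omega(\phi),\qquad\|\phi_0\|^2\le\omega(\phi),\qquad\|\phi_1\|^2\le e\,\omega(\phi).
\end{equation}

We use the standard embedding of spins into bosons, as in \cite{HP}. Let $\Gamma(h)=\bigoplus_k\Sym^kh=\bigotimes_i\Gamma(h_i)$ be the Fock space. The inclusions $\C x_i\oplus h_i\subset\Gamma(h_i)$, with $x_i$ the vacuum, identify $\cH$ with the subspace having at most one particle at each party. Thus $\cH_k\subset\Sym^kh$. The annihilation operator $a(v)$ acts in degree $k$ as $\sqrt k$ times contraction with $v$. On $\cH$ it equals $\sum_i\ket{x_i}\bra{v_i}$.

For $T\in\Sym^kh$, let $T^{(j)}$ be the marginal of $\ket T\bra T$ on $j$ tensor slots, so that $\tr T^{(j)}=\|T\|^2$. Let $\|T\|_\inj$ be the maximum of $|\langle u_1\otimes\cdots\otimes u_k|T\rangle|$ over unit vectors $u_c\in h$. We also write $\Sym$ for the orthogonal projector onto symmetric tensors.

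\begin{lemma}\label{injective}
On $\cH_k$ the norms $\omega^{1/2}$ and $\|\cdot\|_\inj$ are equivalent, with constants depending only on $k$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. We have $\langle y(v)|T\rangle=\langle v^{\otimes k}|T\rangle/\sqrt{k!}$, so (\ref{chart}) and polarization bound $\|T\|_\inj$ by a multiple of $\omega(T)^{1/2}$.

Conversely, for $y\in\cX$ the component $y_k$ is a sum over the $k$-element sets of parties. Colour the parties independently and uniformly with $k$ colours. A given set receives all colours with probability $k!/k^k$. The terms for which this happens add up to $\sqrt{k!}\,\Sym(u_1\otimes\cdots\otimes u_k)$, where $u_c$ is the degree one part of the factor of $y$ on colour class $c$. Since $\|u_c\|\le1$, we get $|\langle y|T\rangle|\le k^k\|T\|_\inj/\sqrt{k!}$.
\end{proof}

On $\Gamma(h)\otimes\Gamma(h)=\Gamma(h\oplus h)$ consider the difference modes
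\[
\Delta(v)=(a(v)\otimes1-1\otimes a(v))/\sqrt2 .
\]
Let $B$ be the projector onto their common kernel, and put $P_B(T)=\|B\,T\otimes T\|^2$. The operator $B$ is induced by the projection of $h\oplus h$ onto its diagonal. We identify the diagonal isometrically with $h$. For $T\in\Sym^kh$ and $U\in\Sym^lh$ this gives
\begin{align}
B\,T\otimes U&=2^{-(k+l)/2}\binom{k+l}{k}^{1/2}\Sym(T\otimes U),\label{B1}\\
\|B\,T\otimes U\|^2&=2^{-k-l}\sum_j\binom kj\binom lj\tr\big(T^{(j)}U^{(j)}\big).\label{B2}
\end{align}
The second formula follows by sorting the permutations according to the number $j$ of slots moved from $T$ to $U$.

The exchange $V_{\{i\}}$ extends to the Fock spaces as the parity of the number of difference particles at party $i$. Thus $\Pi$ requires all these numbers to be even, while $B$ requires them to be zero. It follows that $\Pi-B$ is a projector, and that it annihilates vectors in which the two copies together have at most one particle per party. Hence, for $\phi\in\cH$ and $U\in\cH_l$,
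\begin{equation}\label{coll}
\|(\Pi-B)\,\phi\otimes U\|^2\le\sum_i\bra\phi N_i\ket\phi\bra UN_i\ket U\le l\,\|U\|^2\max_i\bra\phi N_i\ket\phi .
\end{equation}

The following estimate, in the spirit of Yang's bounds on reduced density matrices \cite{Yang}, will control the terms of (\ref{B2}).

\begin{lemma}\label{orth}
Let $2\le j\le k$. Let $R$ project onto the span of orthonormal tensors $u_1,\ldots,u_r\in\Sym^jh$ with $\|u_s^{(1)}\|\le\eta$. Then every $T\in\Sym^kh$ satisfies
\[
\tr\big(RT^{(j)}\big)\le\Big(\frac1{k-j+1}+r^2\eta\Big)\|T\|^2 .
\]
\end{lemma}

\begin{proof}
For $j\le l\le k$, let $R_l$ be $R$ acting on the slots $1,\ldots,j-1,l$. Viewed as a matrix between one slot and the other $j-1$, each $u_s$ has norm at most $\sqrt\eta$. Contracting $u_t$ with the conjugate of $u_s$ over $j-1$ slots therefore gives a matrix of norm at most $\eta$. So $\|R_lR_{l'}\|\le r^2\eta$ for $l\ne l'$. The norm of $\sum_lR_l$ equals that of the block Gram matrix $(R_lR_{l'})$, which is at most $1+(k-j)r^2\eta$. By symmetry, each of the $k-j+1$ numbers $\bra TR_l\ket T$ equals $\tr(RT^{(j)})$.
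\end{proof}

\section{Segre variety and highly entangled multi-qubit systems}

We can now state and prove the main result.

\begin{theorem}\label{main}
Fix $d\ge2$.
\begin{enumerate}
\item[(a)] There is $\omega_d>0$ such that, for every $m$, every state $\psi\in(\C^d)^{\otimes m}$ with $\omega(\psi)\le\omega_d$ satisfies
\[
P(\psi)\le\tfrac18+(d+3)\,\omega(\psi).
\]
\item[(b)] There are states with arbitrarily small $\omega$ and $P=\frac18+\frac{3d+1}{8}\,\omega$.
\item[(c)] Along a sequence of states with $\omega(\psi)\to0$, we have $P(\psi)\to1/8$ if and only if there are points $x\in\cX$ at which $\|\psi-\psi_2\|\to0$.
\end{enumerate}
\end{theorem}

By (\ref{torus}), the condition in (c) says that the states approach second osculating spaces. Part (b) is (\ref{exval}). For the other parts, define
\[
L=\lim_{t\downarrow0}\ \sup\{P(\psi):m\ge1,\ \|\psi\|=1,\ \omega(\psi)\le t\}.
\]
By (b), $L\ge1/8$. We work with sequences in which $m$ may vary, and we suppress the sequence index. By homogeneity, every bounded sequence of vectors with $\omega(\phi)\to0$ satisfies
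\begin{equation}\label{L}
P(\phi)\le L\|\phi\|^4+o(1).
\end{equation}
Indeed, this is trivial along subsequences with $\|\phi\|\to0$, and where $\|\phi\|$ is bounded below we can normalize. The same constant works in Fock space.

\begin{lemma}\label{spread}
Fix $D$. Consider a bounded sequence $T=\sum_{k\le D}T_k\in\Gamma(h)$, where the finite-dimensional space $h$ may vary. If $\|T_k\|_\inj\to0$ for each $k$, then $P_B(T)\le L\|T\|^4+o(1)$.
\end{lemma}

\begin{proof}
Embed $h$ in $h\otimes\C^M$ by $v\mapsto v\otimes M^{-1/2}(1,\ldots,1)$, where $M\to\infty$ along the sequence. This preserves $\|T\|$, $P_B(T)$ and the injective norms. Regard each vector of a product basis of $h\otimes\C^M$ as a party, which is a qubit.

The particles carry independent uniform labels in $\{1,\ldots,M\}$. So the components of $T$ and of $T\otimes T$ with two or more particles at some party have squared norm $O(D^2/M)$. The projection $\phi$ of $T$ onto the multi-qubit space therefore satisfies $\|\phi-T\|\to0$ and $P(\phi)=P_B(T)+o(1)$. Lemma \ref{injective} gives $\omega(\phi)\to0$. The inclusion $\C^2\subset\C^d$ changes neither $P$ nor $\omega$, so (\ref{L}) applies.
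\end{proof}

The next proposition finds $L$ by studying a maximizing sequence. Its first step follows the concentration--compactness method of Lions \cite{Lions}, with Theorem \ref{inverse} ruling out vanishing. The use of small contractions in its last step is familiar from fourth moment theorems \cite{NP}.

\begin{proposition}\label{limit}
We have $L=1/8$. Moreover, take any sequence of states with $\omega(\psi)\to0$ and $P(\psi)\to L$, and let $x$ attain $G(\psi)$. Then
\[
\|\psi_2\|\to1,\qquad\max_i\bra\psi N_i\ket\psi\to0,\qquad\|\psi_2^{(1)}\|\to0 .
\]
\end{proposition}

\begin{proof}
Such a sequence exists by the definition of $L$. Put $w_k=\|\psi_k\|^2$. It suffices to treat subsequences along which every $w_k$ has a limit $\bar w_k$. By (\ref{torus}), $\bar w_0=\bar w_1=0$. By Theorem \ref{inverse}, $G=G(\psi)$ stays bounded away from zero.

We first record what the choice of $x$ implies. Let $\tilde\psi=\lambda^{N/2}\psi$, so that $\|\tilde\psi\|^2=G$, and let $\gamma_i$ be its marginal at party $i$. Let $\tau_i$ be the marginal at $i$ of $\lambda^{(N-N_i)/2}\psi$. As a function of $x_i$ alone, the quantity in (\ref{G}) is $\lambda\tr\tau_i+(1-\lambda)\bra{x_i}\tau_i\ket{x_i}$. Thus $x_i$ is a top eigenvector of $\tau_i$, and hence of $\gamma_i=\lambda^{N_i/2}\tau_i\lambda^{N_i/2}$. In particular
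\begin{equation}\label{stat}
\bra{\tilde\psi}a(v)\ket{\tilde\psi}=\sum_i\bra{v_i}\gamma_i\ket{x_i}=0\qquad(v\in h).
\end{equation}

\emph{Step 1: no weight escapes to infinite degree.}
Let $\bar w=\sum_k\bar w_k$. Since $G\to\sum_k\lambda^k\bar w_k$, we have $\bar w>0$. For fixed $D$ put $\phi=\sum_{k\le D}\psi_k$ and $\chi=\sum_{k>2D}\psi_k$. By (\ref{torus}) and the triangle inequality, $\omega(\phi)$ and $\omega(\chi)$ tend to zero. Lemma \ref{op} gives $\|\Pi\,\phi\otimes\chi\|^2\le(8/9)^D$. The vectors $\Pi\,\phi\otimes\phi$ and $\Pi\,\chi\otimes\chi$ are orthogonal by degree. Therefore
\[
P(\psi)^{1/2}\le\big(P(\phi)+P(\chi)\big)^{1/2}+2(8/9)^{D/2}+2\|\psi-\phi-\chi\| .
\]
Apply (\ref{L}), take the limit along the sequence, and then let $D\to\infty$. We get $L\le L(\bar w^2+(1-\bar w)^2)$, so $\bar w=1$. We may thus truncate $\psi$ at a fixed large degree with arbitrarily small limiting error.

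\emph{Step 2: $\max_i\bra\psi N_i\ket\psi\to0$.}
Let $i$ be any party, which may vary along the sequence. For a unit vector $z\in\C^d$, let $\phi_z$ be the partial inner product of $z$ with $\psi$ at party $i$. Then $\omega(\phi_z)\le\omega(\psi)$. Since $d$ is fixed, $\nu_i$ is a fixed finite measure. So (\ref{int}), (\ref{L}) and the reverse Fatou lemma give
\[
P(\psi)=\int P(\phi_z)\,d\nu_i\le L\int\|\phi_z\|^4d\nu_i+o(1)=L\|\Pi_i\,\psi\otimes\psi\|^2+o(1).
\]
Hence $(1-\Pi_i)\psi\otimes\psi\to0$. The same holds for $\tilde\psi$, because $\lambda^{N/2}\otimes\lambda^{N/2}$ is a contraction commuting with $\Pi_i$. As $x_i$ is a top eigenvector of $\gamma_i$,
\[
2\|(1-\Pi_i)\tilde\psi\otimes\tilde\psi\|^2=G^2-\tr\gamma_i^2\ge G\big(G-\bra{x_i}\gamma_i\ket{x_i}\big)=G\sum_k\lambda^k\bra{\psi_k}N_i\ket{\psi_k}.
\]
Together with Step 1 this proves the assertion. By (\ref{coll}) and truncation, it also follows that $P_B(\psi)\to L$.

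\emph{Step 3: $\|\psi_k^{(1)}\|\to0$ for each $k\ge1$.}
Let $v\in h$ be any unit vector, which may vary along the sequence. Under $\Gamma(h)=\Gamma(\C v)\otimes\Gamma(v^\perp)$ we have $B=B_v\otimes B_{v^\perp}$. The resolution of the identity by coherent states in the sum mode gives
\[
B_v=\frac2\pi\int_\C\ket z\bra z^{\otimes2}\,d^2z,\qquad\ket z=e^{-|z|^2/2}\sum_l\frac{z^l}{\sqrt{l!}}\,v^{\otimes l}.
\]
Let $\phi=\sum_{k\le D}\psi_k$ and $T_z=\langle z|\phi\rangle\in\Gamma(v^\perp)$. For fixed $z$, each homogeneous component of $T_z$ is a fixed linear combination of contractions of the $\psi_k$ with powers of $v$, restricted to $v^\perp$. Its injective norm tends to zero by (\ref{torus}) and Lemma \ref{injective}. Also $\|T_z\|^2\le e^{-|z|^2}\sum_{l\le D}|z|^{2l}/l!$, which provides an integrable majorant. Lemma \ref{spread} and the reverse Fatou lemma give
\[
P_B(\phi)=\frac2\pi\int P_B(T_z)\,d^2z\le L\,\frac2\pi\int\|T_z\|^4d^2z+o(1)=L\|B_v\,\phi\otimes\phi\|^2+o(1).
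\]
Letting $D\to\infty$, we find that $(1-B_v)\psi\otimes\psi\to0$. The operator $\Delta(v)(\lambda^{N/2}\otimes\lambda^{N/2})$ is bounded by an absolute constant and vanishes on the range of $B_v$. Hence $\Delta(v)\tilde\psi\otimes\tilde\psi\to0$. By (\ref{stat}),
\[
\|\Delta(v)\tilde\psi\otimes\tilde\psi\|^2=G\|a(v)\tilde\psi\|^2-|\bra{\tilde\psi}a(v)\ket{\tilde\psi}|^2=G\sum_kk\lambda^k\bra v\psi_k^{(1)}\ket v .
\]
Taking $v$ to be a top eigenvector of $\psi_k^{(1)}$ proves the assertion.

\emph{Step 4: the value of $L$.}
For $k\ge2$ define
\[
\theta_{k,j}=\begin{cases}1,&j=0\text{ or }j=k,\\0,&j=1\text{ or }j=k-1,\\ \big(1+\max(j,k-j)\big)^{-1},&2\le j\le k-2.\end{cases}
\]
We claim that $\limsup\|\psi_k^{(j)}\|_2\le\theta_{k,j}\bar w_k$. The marginals on $j$ and $k-j$ slots have the same nonzero spectrum, so we may assume $j\le k/2$. The case $j=0$ is trivial, and $j=1$ follows from Step 3.

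For $j\ge2$, fix $\kappa>0$ and let $R$ be the spectral projector of $\psi_k^{(j)}$ for $[\kappa,\infty)$. Its rank is at most $1/\kappa$. Each corresponding unit eigenvector $u$ satisfies $\ket u\bra u\le\psi_k^{(j)}/\kappa$, so $\|u^{(1)}\|\le\|\psi_k^{(1)}\|/\kappa\to0$. By Lemma \ref{orth},
\[
\|\psi_k^{(j)}\|_2^2\le\big(\tr R\psi_k^{(j)}\big)^2+\kappa\le(\theta_{k,j}\bar w_k)^2+\kappa+o(1).
\]
Letting $\kappa\to0$ proves the claim.

For $k,l\ge2$ and $K\ge4$ put
\[
c_{kl}=\sum_j\binom kj\binom lj\theta_{k,j}\theta_{l,j},\qquad C_K=\sum_{k=2}^{K-2}c_{k,K-k}.
\]
By (\ref{B2}) and the claim, $\limsup\|B\,\psi_k\otimes\psi_l\|^2\le2^{-k-l}c_{kl}\bar w_k\bar w_l$. Different total degrees are orthogonal. Truncation, the triangle inequality and Cauchy--Schwarz therefore give
\begin{equation}\label{sum}
L\le\sum_{K\ge4}2^{-K}\Big(\sum_{k+l=K}\sqrt{c_{kl}\bar w_k\bar w_l}\Big)^2\le\sum_{K\ge4}2^{-K}C_K\sum_{k+l=K}\bar w_k\bar w_l ,
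\end{equation}
where $k,l\ge2$ in the inner sums. The first values are
\[
\begin{array}{c|l|c|c}
K&c_{kl}\quad(k\le l)&C_K&2^K/8\\\hline
4&c_{22}=2&2&2\\
5&c_{23}=1&2&4\\
6&c_{24}=3,\ c_{33}=2&8&8\\
7&c_{25}=7/2,\ c_{34}=1&9&16\\
8&c_{26}=4,\ c_{35}=7/2,\ c_{44}=6&21&32
\end{array}
\]

For $K\ge9$ we have $\max(k,l)\ge5$. By Vandermonde's identity, the products of binomial coefficients in $C_K$ add up to $2^K-2K-2$. Their weights $\theta_{k,j}\theta_{l,j}$ are at most $1/12$, with two kinds of exception.
\begin{itemize}
\item The terms with $j=0$ or $j=k=l$ have weight $1$. Their binomial products add up to at most $K-2$.
\item The terms with $j=\min(k,l)$ and $k\ne l$ have weight at most $1/4$. Their binomial products add up to at most $2(f_K-K)$, where $f_K=\sum_{k\ge0}\binom{K-k}{k}$ is a Fibonacci number, with $f_9=55$.
\end{itemize}
It follows that
\[
12\,C_K\le(2^K-2K-2)+11(K-2)+4(f_K-K)=2^K+g_K,
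\]
where $g_K=5K-24+4f_K$. We have $g_9=241<2^8$ and $g_{K+1}\le2g_K$ for $K\ge9$. Hence $C_K<2^K/8$ for all $K\ge9$.

Now (\ref{sum}) gives $L\le1/8$. So $L=1/8$, and for every $K$ the term in the middle sum of (\ref{sum}) equals $\frac18\sum_{k+l=K}\bar w_k\bar w_l$. Taking $K=2k\ge8$ forces $\bar w_k=0$ for $k\ge4$. The term $K=6$ then reads $\bar w_3^2/32=\bar w_3^2/8$. Thus $\bar w_3=0$ and $\bar w_2=1$.
\end{proof}

It remains to turn this limit into a linear bound, which we do by expanding $P$ about the degree two component.

\begin{proof}[Proof of Theorem \ref{main}]
In (c), necessity follows from Proposition \ref{limit}. Sufficiency follows from Lemma \ref{two} and (\ref{torus}).

Suppose that (a) fails. Then there is a sequence with $\omega=\omega(\psi)\to0$ and $P(\psi)>1/8+(d+3)\omega$. Since $L=1/8$, we have $P(\psi)\to L$, and Proposition \ref{limit} applies. Let $x$ attain $G(\psi)$, and put
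\[
Q=\psi_2,\qquad\chi=\psi-Q,\qquad w_k=\|\psi_k\|^2,\qquad\varepsilon^2=\|\chi\|^2=\sum_{k\ne2}w_k\to0 .
\]
We have $\Pi\,Q\otimes\chi=\Pi\,\chi\otimes Q$, and this vector is orthogonal to $Q\otimes Q$ by degree. Thus
\begin{equation}\label{expand}
P(\psi)=P(Q)+\sum_{k\ne2}I_k+2\operatorname{Re}\bra{Q\otimes Q}\Pi\ket{\chi\otimes\chi}+O(\varepsilon^3),
\end{equation}
where $I_k=4\|\Pi\,Q\otimes\psi_k\|^2$. By Lemma \ref{two} and (\ref{torus}),
\begin{equation}\label{first}
P(Q)\le\tfrac18-\tfrac14\varepsilon^2+\big(d+\tfrac34\big)\omega+O(\varepsilon^4).
\end{equation}

We next bound the $I_k$. Recall that $\max_i\bra QN_i\ket Q\to0$ and $\|Q^{(1)}\|\to0$. For each fixed $k$, (\ref{coll}) and (\ref{B2}) give
\[
I_k\le2^{-k}\Big(w_k+\binom k2\bra Q\psi_k^{(2)}\ket Q\Big)+o(w_k),
\]
where the second term in the bracket is absent for $k<2$. For $4\le k\le11$, Lemma \ref{orth} with $j=2$ and $u_1=Q/\|Q\|$ gives $I_k\le2^{-k}(1+k/2)w_k+o(w_k)$. For all $k\ge12$, Lemma \ref{op} gives $I_k\le16(2/3)^kw_k\le w_k/8$.

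For $k=3$ we use (\ref{stat}), which says that
\[
\sum_{k\ge0}\lambda^k\bra{\psi_k}a(v)\ket{\psi_{k+1}}=0 .
\]
Uniformly over unit vectors $v$, the terms with $k=0$ and $k\ge3$ add up to $O(\varepsilon^2)$. The term with $k=1$ has modulus at most $\varepsilon\,(2\|Q^{(1)}\|)^{1/2}=o(\varepsilon)$. Hence
\[
3\bra Q\psi_3^{(2)}\ket Q=\max_{\|v\|=1}|\bra Qa(v)\ket{\psi_3}|^2=o(\varepsilon^2).
\]
Altogether,
\begin{equation}\label{second}
\sum_{k\ne2}I_k\le w_0+\tfrac12w_1+\tfrac18w_3+\tfrac3{16}w_4+\tfrac18\sum_{k\ge5}w_k+o(\varepsilon^2).
\end{equation}

Only total degree four contributes to the remaining term of (\ref{expand}), so that term equals
\[
4\operatorname{Re}\bra{Q\otimes Q}\Pi\ket{\psi_0\otimes\psi_4}+4\operatorname{Re}\bra{Q\otimes Q}\Pi\ket{\psi_1\otimes\psi_3}.
\]
In the second summand, (\ref{coll}) lets us replace $\Pi$ by $B$ with error $o(\varepsilon^2)$. By (\ref{B1}), the result is a constant multiple of $\operatorname{Re}\langle\Sym(Q\otimes Q)|\psi_1\otimes\psi_3\rangle$. Every permutation contracts $\psi_1$ with one slot of a copy of $Q$, so this has modulus at most $(\|Q^{(1)}\|w_1w_3)^{1/2}=o(\varepsilon^2)$. By Cauchy--Schwarz and (\ref{vac}), the first summand is at most
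\begin{equation}\label{third}
\sqrt{P(Q)w_0w_4}=\sqrt{w_0w_4/8}+o(\varepsilon^2)\le\tfrac58w_0+\tfrac1{20}w_4+o(\varepsilon^2).
\end{equation}

Inserting (\ref{first}), (\ref{second}) and (\ref{third}) in (\ref{expand}) gives
\[
P(\psi)\le\tfrac18+\big(d+\tfrac34\big)\omega+\tfrac{11}8w_0+\tfrac14w_1-\tfrac1{80}\sum_{k\ge3}w_k+o(\varepsilon^2).
\]
Since $\varepsilon^2=w_0+w_1+\sum_{k\ge3}w_k$, the negative term eventually absorbs the part of the error coming from $k\ge3$. By (\ref{torus}), $w_0\le\omega$ and $w_1\le e\omega$. Therefore
\[
P(\psi)\le\tfrac18+\Big(d+\frac{17}8+\frac e4+o(1)\Big)\omega .
\]
As $17/8+e/4<3$, this contradicts the choice of the sequence.
\end{proof}

To conclude, for qubits and for every fixed local dimension, the infimum of $\mathcal F^2$ over all $m$ and all states with $\omega\le t$ is $7/8-\Theta(t)$ as $t\to0$. For unrestricted dimensions the corresponding limit is $1/2$. Taking $c_d=\max(d+3,1/\omega_d)$, the bound $\mathcal F^2\ge7/8-c_d\,\omega$ holds for all states. The threshold $\omega_d$ comes from an argument by contradiction and is not explicit. Finding an explicit threshold, the exact first-order coefficient, and the full curve at fixed $d$ remain open.

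\end{document}
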